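\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\title{On Friends-And-Strangers Graphs Over $k$-Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\FS}{\mathsf{FS}}
\newcommand{\Cycle}{\text{Cycle}}
\newcommand{\Star}{\text{Star}}
\newcommand{\DS}{\text{DS}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\oZ}{\overline{Z}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\maketitle

\begin{abstract}
Jeong proved that the friends-and-strangers graph $\FS(X,Y)$ is connected for every biconnected $X$ exactly when $\oY$ is a forest whose trees have jointly coprime sizes. We strengthen this in two directions. First, we remove the coprimality hypothesis: on $n\ge5$ vertices, we list all pairs with $X$ biconnected and $\oY$ a forest for which $\FS(X,Y)$ is disconnected. Second, for every $k\ge3$, we study the graphs $Y$ such that $\FS(X,Y)$ is connected for all $k$-connected $X$. We characterize them whenever the vertex connectivity $\kappa(\oY)$ differs from $k-1$. If $n\ge8(\Delta(\oY)+2)^2$, we prove that the obvious necessary condition $\kappa(\oY)<k$ is sufficient. For fixed $k$ this range is optimal up to a constant factor: the problem is already coNP-hard when $\Delta(\oY)=O(\sqrt n)$.
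\end{abstract}

\section{Introduction}

The following construction is due to Defant and Kravitz \cite{DK}.

\begin{definition}[\cite{DK}]
Let $X$ and $Y$ be simple graphs on $n$ vertices. The vertices of the \textbf{friends-and-strangers graph} $\FS(X,Y)$ are the bijections $\sigma:V(X)\to V(Y)$. Whenever $\{x,x'\}\in E(X)$ and $\{\sigma(x),\sigma(x')\}\in E(Y)$, the bijection $\sigma$ is adjacent to $\sigma\circ(x\ x')$, and passing from one to the other is called a \textbf{friendly swap}.
\end{definition}

\noindent We call the vertices of $X$ \emph{positions}, those of $Y$ \emph{tokens}, and those of $\FS(X,Y)$ \emph{configurations}. Two tokens are \emph{friends} if they are adjacent in $Y$, and \emph{strangers} if they are adjacent in the complement $\oY$. When $Y$ is a star, its center plays the role of the hole in a sliding puzzle such as the $15$-puzzle. We write $\kappa$, $\delta$ and $\Delta$ for vertex connectivity, minimum degree and maximum degree.

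\subsection{Prior Work}

Our starting point is the following theorem. Defant and Kravitz proved that (1) and (2) are equivalent and conjectured that they imply (3). This conjecture is the main theorem of Jeong \cite{Jeong}.

\begin{theorem}[\cite{DK,Jeong}]\label{jeong}
For a graph $Y$ on $n\ge3$ vertices, the following are equivalent.
\begin{enumerate}
\item $\oY$ is a forest, and the sizes of its trees have greatest common divisor $1$.
\item $\FS(\Cycle_n,Y)$ is connected.
\item $\FS(X,Y)$ is connected for every biconnected $X$ on $n$ vertices.
\end{enumerate}
\end{theorem}

Wilson \cite{Wilson} counted the components of $\FS(X,\Star_n)$ for biconnected $X$. Following Wang, Lu and Chen \cite{WLC}, Zhu \cite{Zhu} determined when $\FS(X,Y)$ is connected for complete multipartite $Y$. These results concern the case $\kappa(\oY)=0$. For $X$ of higher connectivity, the closest result is that of Zhao, You, Lin and Zhang \cite{ZYLZ}, which builds on work of Defant, Dong, Lee and Wei \cite{DDLW}. It gives the conclusion of Theorem \ref{gap} below under the hypothesis $\kappa(X)\ge\delta(\oY)+2$, and also bounds the vertex connectivity of the components.

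Graphs with $\Delta(\oY)\le2$ are studied in \cite{DDLW,Lee}, and minimum degree conditions on both graphs in \cite{ADK,Bangachev,Mawhinney}. Yang and Zhang \cite{YZ} proved that it is PSPACE-complete to decide whether two given configurations lie in the same component.

\subsection{Main Results}

\subsubsection{Biconnected $X$ and Arbitrary Forests}

For $a,b\ge1$, the \emph{double star} $\DS(a,b)$ consists of two adjacent vertices carrying $a$ and $b$ leaves, respectively. Subdividing its central edge once gives $\DS'(a,b)$. A chord of a cycle is \emph{short} if its ends have a common neighbor on the cycle, which is called its \emph{apex}. Since Theorem \ref{jeong} handles cycles, our first result settles every pair on $n\ge5$ vertices in which $X$ is biconnected and $\oY$ is a forest.

\begin{theorem}\label{forest}
Let $X$ and $Y$ have $n\ge5$ vertices, where $X$ is biconnected and not a cycle, and $\oY$ is a forest. Then $\FS(X,Y)$ is disconnected if and only if one of the following holds.
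\begin{enumerate}
\item[(a)] $\oY\cong\Star_n$.
\item[(b)] $X$ is a cycle with one chord, and $\oY\cong\DS(1,n-3)$.
\item[(c)] $X$ is a cycle with one short chord, and $\oY$ is isomorphic to some $\DS(a,b)$ or some $\DS'(a,a)$.
\item[(d)] $X$ is an even cycle with two short chords whose apexes are antipodal, and $\oY\cong\DS(\frac n2-1,\frac n2-1)$.
\end{enumerate}
\end{theorem}

\noindent The case of a disconnected forest follows quickly from \cite{Jeong,Wilson,Zhu}. The new content is the case where $\oY$ is a tree.

\subsubsection{$k$-Connected $X$}

Call a graph $Y$ on $n>k$ vertices \textbf{$k$-universal} if $\FS(X,Y)$ is connected for every $k$-connected $X$ on $n$ vertices. Theorem \ref{jeong} describes the $2$-universal graphs. Since $\FS(\oY,Y)$ has no edges, a $k$-universal graph satisfies $\kappa(\oY)\le k-1$. With one unit to spare, we can count components exactly. Let $\theta_0$ be a hexagon together with a seventh vertex joined to two antipodal vertices.

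\begin{theorem}\label{gap}
Let $X$ and $Y$ have $n$ vertices, where $Y$ is connected, $X$ is neither a cycle nor $\theta_0$, and $\kappa(X)\ge\kappa(\oY)+2$. Then $\FS(X,Y)$ has exactly two components if $X$ and $Y$ are both bipartite, and is connected otherwise.
\end{theorem}

\noindent This replaces $\delta(\oY)$ in the hypothesis of \cite{ZYLZ} by $\kappa(\oY)$, which is never larger and can be much smaller. A $k$-connected bipartite graph on $n$ vertices exists if and only if $n\ge2k$, so we obtain the following.

\begin{corollary}
Let $n>k\ge3$, and let $Y$ be an $n$-vertex graph with $\kappa(\oY)\ne k-1$. Then $Y$ is $k$-universal if and only if $Y$ is connected, $\kappa(\oY)<k$, and either $Y$ is non-bipartite or $n<2k$.
\end{corollary}

\noindent The critical case $\kappa(\oY)=k-1$ needs different methods. Its behavior changes when $\Delta(\oY)$ has order $\sqrt n$.

\begin{theorem}\label{dense}
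Let $n>k\ge3$, and let $Y$ be an $n$-vertex graph with $n\ge8(\Delta(\oY)+2)^2$. Then $Y$ is $k$-universal if and only if $\oY$ is not $k$-connected.
\end{theorem}

\begin{theorem}\label{hard}
Fix $k\ge3$, and consider the connected non-bipartite graphs $Y$ with $\kappa(\oY)<k$ and $\Delta(\oY)\le7k^{3/2}\sqrt{|V(Y)|}$. Infinitely many of them are not $k$-universal, and it is coNP-hard to decide whether such a graph is $k$-universal.
\end{theorem}

\noindent So the constant $2$ in Theorem \ref{gap} is optimal for every $k\ge3$, as is the exponent in Theorem \ref{dense}. Moreover, unless $\mathrm P=\mathrm{NP}$, no criterion checkable in polynomial time, like that of Theorem \ref{jeong}, describes all $k$-universal graphs for any $k\ge3$. We do not determine the best constant in Theorem \ref{dense}.

\section{Preliminaries}

\subsection{Notation}

\begin{itemize}
\item $c(X,Y)$ is the number of components of $\FS(X,Y)$.
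\item $G|_U$ is the subgraph of $G$ induced by $U$, and $G-U$ is the subgraph induced by the other vertices.
\item $G$ is \emph{$k$-connected} if it has more than $k$ vertices and $G-U$ is connected whenever $|U|<k$. \emph{Biconnected} means $2$-connected.
\item A \emph{block} of a connected graph is a maximal biconnected subgraph or a \emph{bridge} (a cut edge with its ends). We write $|Q|$ for the number of vertices of a block $Q$.
\item A \emph{$\theta$-graph} is a union of three internally disjoint paths $P_1,P_2,P_3$ with common ends $\alpha,\beta$. It is \emph{proper} if all three paths have inner vertices.
\end{itemize}

\subsection{Basic Properties}

We use the following facts from \cite{DK} freely. We have $\FS(X,Y)\cong\FS(Y,X)$, and adding edges to $X$ or $Y$ only adds edges to $\FS(X,Y)$. Holding the tokens outside a set $U$ of positions fixed gives a copy of $\FS(X|_U,Y|_{\sigma(U)})$ through $\sigma$. Finally, suppose that $X$ and $Y$ are bipartite graphs on $\{1,\dots,n\}$, where $n\ge3$, and that $X_1$ and $Y_1$ are partition classes of them. Then
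\begin{equation}\label{parity}
p(\sigma)=\operatorname{sgn}(\sigma)\,(-1)^{|\sigma(X_1)\cap Y_1|}
\end{equation}
takes both values and is constant on the components of $\FS(X,Y)$.

The next statement is Wilson's theorem when $\min\{a,b\}=1$ (the triangle is trivial). Otherwise it is a special case of Zhu's theorems on complete bipartite graphs.

\begin{theorem}[\cite{Wilson,Zhu}]\label{wz}
Let $a,b\ge1$, and let $X$ be a biconnected graph on $a+b$ vertices that is neither $\theta_0$ nor a cycle of length at least $4$. Then $c(X,K_{a,b})$ is $2$ if $X$ is bipartite, and $1$ otherwise.
\end{theorem}

\begin{lemma}\label{degree}
If $\Delta(\oZ)\le d$ and $|V(Z)|\ge2d+3$, then $Z$ is biconnected and non-bipartite.
\end{lemma}
\begin{proof}
A disconnected induced subgraph of $Z$ has at most $2d$ vertices, and an independent set has at most $d+1$.
\end{proof}

\section{Connectivity When $\kappa(X)\ge\kappa(\oY)+2$}

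Call $Y$ \emph{$k$-mobile} if, for every $k$-connected $X$ on $|V(Y)|$ vertices, any token can be brought to any position from any configuration. The one-vertex induction below follows the strategy of \cite[Section 3]{DDLW}.

\begin{lemma}\label{lift}
\begin{enumerate}
\item If $\oY$ is disconnected, then $Y$ is $2$-mobile.
\item Let $Y$ and $Y-S$ be connected, let $|S|=r$, and suppose that $Y-S$ is $k$-mobile. Then $Y$ is $(k+r)$-mobile. Moreover, $c(X,Y)\le c(X-T,Y-S)$ for every $(k+r)$-connected $X$ and every set $T$ of $r$ positions.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Split the tokens into nonempty sets $A$ and $B$ such that every token of $A$ is a friend of every token of $B$. By symmetry, it suffices to move a token of $A$ from its position $x$ to a given neighbor $x'$. In the connected graph $X-x$, take a token of $B$ nearest to $x'$. It can walk to $x'$ along a shortest path, since it meets only tokens of $A$. Now swap across $\{x,x'\}$.

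(2) The tokens of $S$ can be added to $Y-S$ one at a time, keeping the graph connected, so we may assume $S=\{s\}$. While $s$ rests at $x$, the graph $X-x$ is $k$-connected, so a friend of $s$ can be brought to any neighbor of $x$. Hence $s$ can be moved anywhere. To bring another token to a given position, first move $s$ elsewhere and then use the mobility of $Y-s$. Finally, every component meets the copy of $\FS(X-T,Y-s)$ in which $s$ occupies $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Put $r=\kappa(\oY)$. As $\oY$ is not complete, there is a set $S$ of $r$ tokens such that $Y-S$ has a spanning subgraph $K_{a,b}$ with $a,b\ge1$. Attach the tokens of $S$ to this subgraph one at a time, each by one edge of $Y$. This gives a connected bipartite spanning subgraph $Y_0$ of $Y$.

Delete $r$ vertices from $X$ one at a time. Before each deletion the current graph $G$ is $3$-connected. If $G$ is non-bipartite, choose the deleted vertex $x$ outside a shortest odd cycle; such a cycle is induced, so it is not spanning. Otherwise choose any $x$. Suppose that $G-x$ were $\theta_0$ or a cycle of length at least $4$. Then $x$ would be adjacent to all its vertices of degree $2$, so $G$ would contain a triangle. By our choice of $x$, so would $G-x$, which is false.

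Thus Theorem \ref{wz} applies to the final graph $X-T$, which is bipartite only if $X$ is. By Lemma \ref{lift},
\[c(X,Y)\le c(X,Y_0)\le c(X-T,K_{a,b}).\]
This finishes the proof for non-bipartite $X$. For bipartite $X$, it shows that the components of $\FS(X,Y_0)$ are the two level sets of \eqref{parity}. If $Y$ is bipartite, then $c(X,Y)\ge2$ as well. Otherwise some edge of $Y$ lies inside a partition class of $Y_0$, and a swap of its ends changes $p$.
\end{proof}

\section{Biconnected $X$ and Arbitrary Forests}

\subsection{Setup}

Until Section \ref{assemble}, let $\oY$ be a tree on $n\ge5$ vertices that is not a star. Let $u$ and $u'$ be the second and the penultimate vertex of a longest path in $\oY$. Let $A$ and $A'$ be the sets of leaves adjacent to them, with the names chosen so that $|A|\le|A'|$. Let $v$ be the unique neighbor of $u$ that is not a leaf, and put
\[B=V(Y)\setminus(A\cup\{u,v\}),\qquad a=|A|,\qquad b=|B|.\]
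Since $A'\subseteq B$ and $a+b\ge3$, we have $b\ge\max\{a,2\}$. The tree is a double star exactly when $u'=v$.

The \emph{pattern} of a configuration is obtained by replacing each token of $A$ by the letter $A$ and each token of $B$ by the letter $B$. A \emph{move} exchanges $A$ with $B$, $u$ with $B$, or $v$ with $A$ across an edge of $X$. Patterns and moves form a graph $\Pi(X)$. Every move is a friendly swap, whichever tokens the letters stand for. On a connected set of positions containing neither $u$ nor $v$, moves can rearrange the letters arbitrarily.

Suppose that $X$ has a spanning $\theta$-graph in which $P_1$ and $P_2$ have inner vertices, and let $x_i$ be the neighbor of $\alpha$ on $P_i$ for $i=1,2$. A pattern is \emph{special} if it has $u$ at $x_1$, the letter $B$ at $\alpha$ and at $x_2$, and the letter $A$ at $\beta$.

\begin{lemma}\label{special}
If a component of $\Pi(X)$ contains a special pattern, then all configurations with patterns in this component lie in one component of $\FS(X,Y)$.
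\end{lemma}
\begin{proof}
It suffices to connect all configurations that have the given special pattern. If a cycle of $X$ carries a token of $A$ but not $u$, then its tokens induce a subforest of $\oY$ with an isolated vertex. By Theorem \ref{jeong}, they can be permuted arbitrarily.

This applies to the cycle $P_2\cup P_3$. It also applies to $P_1\cup P_3$ after we move $u$ through $\alpha$ to $x_2$. If the permutation made there preserves the pattern, we can then move $u$ back. So we can realize every pattern-preserving permutation of either of the sets
\[V(P_2\cup P_3),\qquad (V(P_1\cup P_3)\setminus\{x_1\})\cup\{x_2\}.\]
These sets cover $V(X)\setminus\{x_1\}$, and they share the $A$-position $\beta$ and the $B$-position $\alpha$. The permutations therefore generate all pattern-preserving permutations.
\end{proof}

\subsection{Proper $\theta$-Graphs}

\begin{proposition}\label{theta}
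If $X$ is a proper $\theta$-graph, then $\FS(X,Y)$ is connected.
\end{proposition}
\begin{proof}
By Lemma \ref{special}, it suffices to show that $\Pi(X)$ is connected. Call a pattern \emph{split} if $u$ and $v$ occupy inner vertices of different paths $P_i$ and $P_j$. The other positions then form a connected set, so $u$ and $v$ can each step to any neighboring position. Hence the split patterns with given $(i,j)$ are mutually reachable. If $u$ steps to $\alpha$, the letter $B$ that it displaced can travel through $\beta$ into the third path, and $u$ can then enter that path. The same holds for $v$, with the letter $A$. So all split patterns lie in one component.

In any other pattern, we may assume that $\alpha,u,v,\beta$ occur in this order on $P_1$. Unless $u$ is at $\alpha$ and $v$ is at $\beta$, the positions outside the segment from $u$ to $v$ form a nonempty connected set. If this set carries a $B$, use it to move $u$ one step toward $\alpha$, or from $\alpha$ into $P_2$. Otherwise use an $A$ to move $v$ one step toward $\beta$, or from $\beta$ into $P_2$. Repeating this, we reach a split pattern, or a pattern with $u$ at $\alpha$ and $v$ at $\beta$. In the latter case there are two different paths whose interiors carry a $B$ and an $A$, respectively. Move $u$ into the first and $v$ into the second.
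\end{proof}

\subsection{Hamiltonian Graphs}

Let $X$ consist of the cycle on $\mathbb Z/n\mathbb Z$ and at least one chord. The \emph{sides} of a chord are the two open arcs between its ends. In a pattern with $v$ at position $y$, the \emph{first arc} is the open arc running forward from $v$ to $u$, and the \emph{second arc} runs forward from $u$ to $v$. Define the \emph{index} $\iota$ and a set of positions $R$ by
\[\iota=y+\#\{\text{letters $A$ on the first arc}\}\in\mathbb Z/n\mathbb Z,\qquad R=\{\iota-a,\dots,\iota\}.\]
Moves along the cycle preserve $\iota$. They also connect any two patterns of equal index, since we can sort the first arc, move $v$ and $u$ toward each other until it is empty, and rearrange the second arc. Among the patterns of index $\iota$, the possible positions of $v$ are exactly those in $R$, and the possible positions of $u$ are exactly those outside $R$.

If $v$ has a friend in $B$, then swapping the two along the cycle is not a move. Such a swap changes $\iota$ by $1$, in the direction in which $v$ travels.

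\begin{lemma}\label{link}
Let $j'=j-a-1$. The patterns of indices $j-1$ and $j$ lie in one component of $\Pi(X)$ if either
\begin{enumerate}
\item $a=1$, and some chord does not have $j-1$ as an end; or
\item $a\ge2$, and some chord is not a short chord with apex $j$ or $j'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Deleting the nonconsecutive positions $j$ and $j'$ from the cycle leaves the intervals $I_v=\{j-a,\dots,j-1\}$ and $I_u=\{j+1,\dots,j+b\}$. Under either hypothesis, each interval meets a side of the chord, and each side meets one of the intervals. So there are $y\in I_v$ and $x\in I_u$ on different sides.

Put $v$ at $y$ and $u$ at $x$, and put $j-y\ge1$ letters $A$ and $x-j-1\le b-1$ letters $B$ on the first arc. The index is $j$, and each arc contains one end of the chord. Arrange an $A$ at the end in the first arc and a $B$ at the other end. Exchanging them gives index $j-1$.
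\end{proof}

\begin{proposition}\label{ham}
If none of (b), (c), (d) in Theorem \ref{forest} holds, then $\FS(X,Y)$ is connected.
\end{proposition}
\begin{proof}
The cycle and any one chord form a spanning $\theta$-graph, with the chord as $P_3$. If Lemma \ref{link} applies to all but at most one $j$, then $\Pi(X)$ is connected and Lemma \ref{special} finishes the proof. So assume that its hypothesis fails for two values of $j$.

\paragraph{Case 1: $X$ has at least two chords.} Two chords share at most one end, so $a\ge2$. Then there are exactly two chords, both short, and their set of apexes equals $\{j,j'\}$ for two values of $j$. This forces $2(a+1)=n$. So the apexes are antipodal and $a=b$. It follows that $B=A'$ and $u'=v$, so (d) holds.

\paragraph{Case 2: $X$ has one chord, which is not short.} Here $a=1$, so $R$ is an edge of the cycle. By Lemma \ref{link}, for each $i\in\{1,2\}$ the patterns with $R$ in $P_i$ are mutually reachable. Both classes contain a special pattern, because $P_i$ has an inner vertex other than $x_i$ on which to put $v$. As (b) fails, $u'\ne v$, so $v$ has a friend in $A'\subseteq B$. For every $j$, some swap of $v$ with this friend leads from index $j$ to index $j+1$. This joins the two classes, and Lemma \ref{special} finishes the case.

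\paragraph{Case 3: $X$ has one chord, which is short.} Let $\gamma$ be its apex. By Lemma \ref{link}, the patterns with $\gamma\notin R$ are mutually reachable, and they include a special pattern with $x_1=\gamma$. So the configurations with $\gamma\notin R$ lie in one component. Suppose that there is another component $\mathcal C$. All its indices lie among the $a+1$ values $\gamma,\dots,\gamma+a$.

Take a configuration in $\mathcal C$, and order the tokens other than $v$ by reading forward from $v$. If some friend of $v$ is preceded by none of its own strangers, slide it back to $v$ and swap it with $v$. This step either raises $\iota$ by $1$ and preserves the number of letters $A$ on the first arc, or preserves $\iota$ and lowers that number. So it can be repeated only finitely often.

At the end, every friend of $v$ is preceded by one of its strangers. Each tree of $\oY-v$ contains exactly one stranger of $v$, and counting the edges of that tree shows that this token precedes all its neighbors in the tree. We can therefore slide all strangers of $v$ to the front of the order, and then move $v$ backward through all of its friends. If $v$ has $g$ friends in $B$, the index takes $g+1$ different values on the way. Hence $g\le a$.

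As (c) fails, $u'\ne v$, so the tokens of $A'$ are friends of $v$. Thus $|A'|=a$, and $v$ has no other friend in $B$. So $\oY$ is $\DS'(a,a)$ with some leaves added at $v$, and there is at least one such leaf because (c) fails. Move $v$ to $\gamma$. The remaining tokens induce a subforest of $\oY$ with an isolated vertex, so they can be permuted arbitrarily on the cycle $X-\gamma$. Put $u$ and a token $f\in A'$ at the ends of the chord. Swap $f$ with $v$, and then with $u$. Now $u$ is at $\gamma$, so $\gamma\notin R$, a contradiction.
\end{proof}

\begin{proposition}\label{exceptions}
In cases (b), (c) and (d) of Theorem \ref{forest}, $\FS(X,Y)$ is disconnected.
\end{proposition}
\begin{proof}
We give an invariant in each case; rotating a configuration shows that it is not constant. First let $\oY$ be a double star. Then every friendly swap either is a move or fixes the pattern, so only swaps across chords can change $R$.

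In case (b), the invariant is which of $P_1,P_2$ contains the edge $R$. If a chord swap does not involve $v$, then $v$ stays at an inner vertex of one of these paths, and that path contains $R$. Otherwise the swap exchanges $v$ with the single letter $A$, while $u$ is inside $P_2$, say. Both before and after the swap, $A$ can walk along $P_1$ and draw $v$ into the interior of $P_1$. So $R$ lies in $P_1$ at both times.

Next, a swap across a short chord with apex $\gamma$ does not change whether $\gamma\in R$. This is clear if $u$ or $v$ is at $\gamma$. If the token at $\gamma$ is a friend of both swapped tokens, the swap is a product of three swaps along the cycle. There remain two possibilities: $u$ swaps with a $B$ while an $A$ is at $\gamma$, or $v$ swaps with an $A$ while a $B$ is at $\gamma$. Then $u$, respectively $v$, can reach $\gamma$ by two moves along the cycle, both before and after the swap. This proves the claim, and with it (c) for double stars. It also proves (d), since there $R$ always contains exactly one of the two apexes.

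Finally, let $\oY\cong\DS'(a,a)$, so that $n=2a+3$, and let $\gamma$ be the apex of the chord. Let $v$ be at $y$. Reading forward from $v$, let $i$ count the tokens of $A$ before $u$, and let $i'$ count the tokens of $A'$ before $u'$. All friendly swaps along the cycle preserve $J=y+i+i'\in\mathbb Z/n\mathbb Z$. We show that chord swaps preserve the condition $J=\gamma+a$.

Under this condition $u$ is at $y+i+1+t=\gamma+(a-i')+1+t$ for some $0\le t\le a+1$, and this is not $\gamma$. Likewise $u'$ is not at $\gamma$. Let friends $f,f'$ swap across the chord while $z$ is at $\gamma$. Suppose that $z$ is a friend of one of them, say $f'$. Then two swaps along the cycle bring $f$ to $\gamma$, so $f,z\notin\{u,u'\}$. Hence $z$ is also a friend of $f$, and the chord swap is a product of swaps along the cycle. Otherwise $z=v$ and $\{f,f'\}=\{u,u'\}$. The swap then interchanges $(i,i')=(0,a)$ with $(a,0)$, which preserves $J$.
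\end{proof}

\subsection{All Biconnected Graphs}\label{assemble}

The reduction below uses the method of exchangeable pairs from \cite{ADK}.

\begin{proof}[Proof of Theorem \ref{forest}]
In case (a), $Y$ has an isolated vertex, which never moves. Proposition \ref{exceptions} covers (b)--(d). Now assume that none of (a)--(d) holds.

Suppose that $X$ is Hamiltonian. If $\oY$ is a tree, apply Proposition \ref{ham}. If $\oY$ is disconnected, apply Theorem \ref{gap}: here $X\not\cong\theta_0$, and $Y$ is non-bipartite because $\oY$ is triangle-free and $n\ge5$.

Suppose that $X$ is not Hamiltonian. A forest on at least five vertices that is not a star extends to a tree on the same vertices that is not a star. So Proposition \ref{theta} holds for all such forests, and we may also assume that $\oY$ is a tree. Choose $u,A,B$ as before, and fix $\ell\in A$ and $z\in B$. Adding the edge $\{\ell,u\}$ to $Y$ makes the friends-and-strangers graph connected, by Theorem \ref{jeong}. It therefore suffices to show that whenever $\ell$ and $u$ occupy adjacent positions, some sequence of friendly swaps exchanges them and restores all other tokens.

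An edge and a vertex of a biconnected graph lie on a common cycle. Let $C$ be a longest cycle containing the positions of $\ell$, $u$ and $z$. Since $C$ is not spanning, some path with at least one inner vertex joins two vertices of $C$ and is otherwise disjoint from $C$. Its ends are not consecutive on $C$, by maximality. So it forms a proper $\theta$-graph with $C$. The tokens on this $\theta$-graph induce a subforest of $\oY$ that is not a star, since $z$ is adjacent to neither end of the edge $\{\ell,u\}$. By Proposition \ref{theta}, these tokens can be permuted arbitrarily.
\end{proof}

\section{The Critical Case $\kappa(\oY)=k-1$}

\subsection{The Main Component}\label{setting}

Throughout this subsection, $r,d\ge2$ and $D=2d+3$, and we assume the following.
\begin{itemize}
\item $X$ is $(r+1)$-connected, $S$ is a set of $r$ tokens, and $Z=Y-S$.
\item $\oZ$ is disconnected, $\Delta(\oZ)\le d$, and every token of $S$ has a friend in $Z$.
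\item $|V(Z)|+D>r(D+1)(D+r-1)$.
\end{itemize}
A set $T$ of $r$ positions is \emph{good} if the connected graph $X-T$ has a vertex of degree at least $D$, or a block with more than $D$ vertices that is not a cycle. A position is \emph{heavy} if its degree in $X$ is at least $D+r$. The first lemma is a variant of the arguments for hereditary families in \cite{DK,DDLW}.

\begin{lemma}\label{grow}
If $T$ is good, then $\FS(X-T,Z)$ is connected.
\end{lemma}
\begin{proof}
Put $G=X-T$. Split $V(Z)$ into two nonempty parts with no edge of $\oZ$ between them, and call a set of tokens \emph{mixed} if it meets both parts. Call $U\subseteq V(G)$ \emph{flexible} if $|U|>D$ and $\FS(G|_U,Z|_W)$ is connected for every mixed $W$ of size $|U|$.

If $|W|>D$, then $Z|_W$ is biconnected and non-bipartite by Lemma \ref{degree}, and it has minimum degree at least $3$. So the vertex set of a star with $D$ leaves is flexible, by Theorem \ref{wz}. The vertex set of a block with more than $D\ge7$ vertices that is not a cycle is flexible, by Theorem \ref{gap}. Thus a flexible set exists. It remains to show that if $U$ is flexible and $x\notin U$ has a neighbor in $U$, then $U\cup\{x\}$ is flexible.

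Let $W$ be mixed of size $|U|+1$, and let $W'$ be the set of $w\in W$ for which $W\setminus\{w\}$ is mixed. For $w\in W'$, the configurations on $U\cup\{x\}$ with $w$ at $x$ are mutually reachable. If $w,w'\in W'$ are friends, the two corresponding classes are joined by a swap at $x$. We have $|W\setminus W'|\le1$, so $Z|_{W'}$ is connected and all these classes lie in one component. A token of $W\setminus W'$ is a friend of all other tokens in $W$, so it can be swapped away from $x$ at once.
\end{proof}

\begin{lemma}\label{count}
Let $T=T_1\sqcup T_2$ be a set of $r$ positions that is not good, with $T_2\ne\emptyset$, and let $G=X-T$. Let $N$ be the set of vertices of $G$ with a neighbor in $T_2$. Let $q$ be the sum of $|Q|-1$ over the blocks $Q$ of $G$ that have a neighbor in $T_1$. Then
\[|V(G)|+D\le2q+(D+1)|N|.\]
\end{lemma}
\begin{proof}
Call a vertex of $G$ \emph{marked} if it is a cut vertex or lies in $N$. Form a tree $\mathcal T$ by joining each block of $G$ to its marked vertices and attaching a new leaf to each vertex of $N$. Every block has at least two marked vertices. Otherwise its marked vertices and $T_1$, at most $r$ vertices in all, would separate its unmarked vertices from $T_2$. So $\mathcal T$ has exactly $|N|$ leaves, and
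\begin{equation}\label{leaves}
\sum_{t\text{ not a leaf}}(\deg_{\mathcal T}t-2)=|N|-2.
\end{equation}

Call a block \emph{clean} if it has no neighbor in $T_1$, and let $\mathcal Q$ be the set of clean blocks with at least three vertices. We claim that $|Q|\le D(\deg_{\mathcal T}Q-2)$ for $Q\in\mathcal Q$. This is clear if all vertices of $Q$ are marked. Otherwise, an unmarked vertex has all its neighbors in $Q$, and there are at least three of them. So $Q$ is not a cycle, and $|Q|\le D$. Also, the marked vertices of $Q$ separate this vertex from $T$, so $\deg_{\mathcal T}Q\ge3$. This proves the claim.

Root $G$ at any vertex, and assign to each clean bridge its end $x$ farther from the root. Different bridges receive different ends. If $x\notin N$, then $x$ has degree at least $3$ in $G$. In that case either $x$ lies in at least three blocks, or $x$ is the vertex nearest the root in some block with at least three vertices. Let $m_3$ be the number of vertices lying in at least three blocks. At most $q$ blocks are not clean, so there are at most $|N|+m_3+|\mathcal Q|+q$ clean bridges. Summing $|Q|-1$ over all blocks and using \eqref{leaves}, we obtain
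\[|V(G)|-1\le2q+|N|+m_3+\sum_{Q\in\mathcal Q}|Q|\le2q+|N|+D(|N|-2).\qedhere\]
\end{proof}

\begin{proposition}\label{main}
All configurations in which $S$ occupies a good set lie in one component $\mathcal M$ of $\FS(X,Y)$. If a configuration lies outside $\mathcal M$, then $X$ has a heavy position, and in this configuration every heavy position carries a token of $S$.
\end{proposition}
\begin{proof}
A set $T$ that misses a heavy position is good. If there is no heavy position, then every $T$ is good: otherwise Lemma \ref{count}, with $T_2=T$, $q=0$ and $|N|\le r(D+r-1)$, would contradict the assumed size of $Z$. So the second assertion follows from the first. We also see that if $x^*$ is a position of maximum degree, then every $T$ avoiding $x^*$ is good.

A \emph{placement} is an injection from $S$ to $V(X)$, and its \emph{fiber} is the set of configurations that agree with it. By Lemma \ref{grow}, a placement with good image has a connected fiber. Suppose that two placements differ by sliding one token along an edge to an unoccupied position. Then their fibers are joined by a swap, since that token has a friend in $Z$.

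The graph $X-x^*$ is $r$-connected. So within it, any one token of $S$ can slide to any unoccupied position while the other $r-1$ stay fixed. As there is an unoccupied position, slides connect all placements avoiding $x^*$. Their fibers therefore lie in one component $\mathcal M$. If a placement with good image uses $x^*$, then one slide vacates $x^*$, so its fiber lies in $\mathcal M$ too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
We noted necessity in the introduction. Let $\rho=\kappa(\oY)<k$ and $d=\Delta(\oY)$. By Lemma \ref{degree}, $Y$ is connected and non-bipartite, so Theorem \ref{gap} applies if $\rho\le1$. Assume therefore that $2\le\rho\le d$.

Choose a set $S_0$ of $\rho$ tokens whose removal disconnects $\oY$, and a two-element subset $S\subseteq S_0$. Put $Y'=Y-(S_0\setminus S)$ and $Z=Y-S_0$. Let $X'$ be any $3$-connected graph on $|V(Y')|$ vertices. Since
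\[|V(Z)|+D>n\ge8(d+2)^2=2(D+1)^2,\]
Proposition \ref{main} applies to $X'$ and $Y'$ with $r=2$. A configuration outside $\mathcal M$ would have a token of $S$ on a heavy position. This position has more than $d+1$ neighbors, so the token can swap with a friend in $Z$. The resulting configuration lies in $\mathcal M$, a contradiction.

So $Y'$ is $3$-universal, and in particular it is connected and $3$-mobile. By Lemma \ref{lift}, $Y$ is $(\rho+1)$-universal, and $\rho+1\le k$.
\end{proof}

\subsection{Blocks and a Single Hole}

For Theorem \ref{hard} we need some standard bookkeeping from sliding puzzles (compare \cite{KMS,Wilson}). Let tokens occupy a connected graph $G$, and suppose that one of them, $z$, is a friend of all the others. A block $Q$ \emph{owns} the tokens on all of its vertices except the one nearest to $z$. So $Q$ owns $|Q|-1$ tokens, and each token other than $z$ has exactly one owner. If two such tokens are on adjacent positions, their owners are equal or share a vertex.

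\begin{lemma}\label{own}
\begin{enumerate}
\item Swaps involving $z$ do not change ownership. By such swaps, a token owned by $Q$ can be brought to any vertex of $Q$, with $z$ at any other vertex of $Q$.
\item Suppose that distinct blocks $Q,Q'$ share a vertex and own friends $w,w'$, respectively. Then friendly swaps in $G$ can exchange the owners of $w$ and $w'$ without changing any other owner.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) When $z$ crosses an edge of a block, that block owns the displaced token before and after, and the vertex nearest to $z$ in every other block is unchanged. For the second claim, move $z$ into $Q$. Bring the token to the desired vertex $x$ within $Q$, using Lemma \ref{lift}(1) for the star centered at $z$; this step is trivial if $Q$ is a bridge. Then move $z$ within the connected graph $Q-x$.

(2) Let $x$ be the common vertex. Bring $w$ to a neighbor of $x$ in $Q$, with $z$ at $x$. Working inside $Q'$, bring $w'$ to a neighbor of $x$ in $Q'$, with $z$ at $x$ again. Swap $z$ with $w$, and then $w$ with $w'$.
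\end{proof}

\subsection{Sharpness and Hardness}

Fix $k\ge3$. Let $\Gamma$ be a loopless digraph on $m$ vertices whose indegrees and outdegrees are at most $3$. Suppose that it has a vertex $v_1$ of indegree $0$ and another vertex $v_m$ of outdegree $0$. Deciding whether $\Gamma$ has a Hamiltonian path from $v_1$ to $v_m$ is NP-hard. Indeed, Hamiltonicity of cubic graphs is NP-complete \cite{GJT}, and we may replace each edge of a cubic graph by two opposite arcs and split one vertex into a source and a sink. We may assume that $m$ is large in terms of $k$.

Put $b=\lfloor m/(10k)\rfloor$. The graph $Y=Y_\Gamma$ has the following tokens.
\begin{itemize}
\item A token $z$, and a set $S$ of $k-1$ tokens, one of which is called $s$.
\item For each $v\in V(\Gamma)$, a set $W_v$ of $b$ \emph{fillers}.
\item For each $v\in V(\Gamma)$, a set $J_v$ of $k$ \emph{keys}, two of which are called $v^-$ and $v^+$.
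\end{itemize}
The keys $v^\pm$ other than $v_1^-$ and $v_m^+$ are \emph{ports}. The remaining keys form a set $L$ of size $(k-2)m+2$. The following pairs are strangers, and all other pairs are friends.
\begin{itemize}
\item A token of $W_v$ and a token of $J_v$, for each $v$.
\item The ports $v^+$ and $w^-$, for each arc $v\to w$.
\item Any two tokens of $S\cup\{z\}$.
\item The token $s$ and a key in $L$; a token of $S\setminus\{s\}$ and any key.
\end{itemize}

We have $n=m(b+k)+k\ge m^2/(10k)$, and so $\Delta(\oY)\le2km\le7k^{3/2}\sqrt n$. By Lemma \ref{degree}, $Y$ is connected and non-bipartite. Put $Z=Y-S$. Then $z$ is isolated in $\oZ$, so $\kappa(\oY)<k$.

Take $r=k-1$, $d=b+3$ and $D=2b+9$. For large $m$ we have $\Delta(\oZ)\le d$ and
\begin{equation}\label{size}
|V(Z)|\ge10kb^2>2km+r(D+1)(D+r-1),
\end{equation}
since the right side is $4(k-1)b^2+O_k(b)$. So the assumptions of Section \ref{setting} hold for every $k$-connected $X$ on $n$ vertices.

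\begin{proposition}\label{yes}
If $\Gamma$ has a Hamiltonian path from $v_1$ to $v_m$, then $Y_\Gamma$ is not $k$-universal.
\end{proposition}
\begin{proof}
For each $v$, take a clique $Q_v$ on $b+1\ge k$ vertices. Attach pendant edges at $k$ different vertices of $Q_v$, and label them by the keys in $J_v$. For each arc $v\to w$ of the Hamiltonian path, identify the free ends of the edges labeled $v^+$ and $w^-$, and call the resulting vertex a \emph{junction}. This gives a connected graph $G$ on $|V(Z)|$ vertices, whose blocks are the cliques and the labeled edges. Form $X$ by adding a clique $T$ of $k-1$ vertices, one of which is called $x_s$. Join all of $T$ to the leaves of $G$, and join $T\setminus\{x_s\}$ to the junctions.

To see that $X$ is $k$-connected, delete at most $k-1$ vertices. If we delete $T$, then $G$ remains. Otherwise part of the clique $T$ survives, and it is adjacent to all surviving leaves. Each $Q_v$ is joined to leaves by $k$ disjoint paths: $k-2$ pendant edges, and one path in each direction along the chain of cliques. One of these paths survives. Finally, each junction has $k$ neighbors, all in $T$ or in the cliques $Q_v$, and one of them survives. So the remaining graph is connected.

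Place $S$ on $T$, with $s$ at $x_s$. Place $Z$ on $G$ so that $Q_v$ owns $W_v$ and each labeled edge owns its label. In any such configuration, a leaf carries $z$ or a key in $L$, and a junction carries $z$ or a port. So no token of $S$ can move. Tokens owned by different blocks that share a vertex are strangers, so no swap changes ownership. Hence these configurations are closed under friendly swaps, and $\FS(X,Y)$ is disconnected.
\end{proof}

\begin{proposition}\label{no}
If $Y_\Gamma$ is not $k$-universal, then $\Gamma$ has a Hamiltonian path from $v_1$ to $v_m$.
\end{proposition}
\begin{proof}
Let $X$ be $k$-connected with $\FS(X,Y)$ disconnected, and let $\mathcal C$ be a component other than $\mathcal M$.

\paragraph{Step 1: The tokens of $S$ never move in $\mathcal C$.} By Proposition \ref{main}, the set $T_1$ of heavy positions carries tokens of $S$ throughout $\mathcal C$. The tokens of $S$ are mutual strangers, so those on $T_1$ never move.

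Take a configuration in $\mathcal C$, let $T\supseteq T_1$ be the set occupied by $S$, and put $G=X-T$. Every filler is a friend of all of $S$. So by Lemma \ref{own}(1), a block of $G$ with a neighbor in $T_1$ owns only keys. The set $T$ is not good. If $T_2=T\setminus T_1$ were nonempty, then Lemma \ref{count}, with $q\le km$ and $|N|\le r(D+r-1)$, would contradict \eqref{size}. So $T=T_1$.

A leaf of $G$ is adjacent to all of $T$, since $\delta(X)\ge k$. Hence Lemma \ref{own}(1) gives the following, in every configuration of $\mathcal C$.
\begin{itemize}
\item[(i)] A block of $G$ that owns a filler has no neighbor in $T$.
\item[(ii)] A pendant edge of $G$ owns a key in $L$.
\end{itemize}

\paragraph{Step 2: The blocks that own fillers.} Let $Q$ own $f\in W_v$ in some configuration of $\mathcal C$. We claim that exactly $k$ edges of $X$ leave $V(Q)$, and that they are bridges of $G$ owning the keys of $J_v$.

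Consider sequences of distinct blocks starting at $Q$, in which each later block meets its predecessor and owns a friend of $f$. Let $U$ be the union of the vertex sets of all blocks in such sequences. By Lemma \ref{own}(2), $f$ can be passed to any of these blocks. So $U$ has no neighbor in $T$, by (i). Every other block meeting $U$ owns only strangers of $f$, that is, keys in $J_v$. Each of these other blocks meets $U$ in one vertex, and they are disjoint outside $U$. So they have at most $k$ vertices outside $U$ in total, and at most $k$ edges of $X$ leave $U$.

If $|U|<k$, then at least $|U|(k+1-|U|)\ge2(k-1)>k$ edges would leave $U$. So $|U|\ge k$. The leaving edges must then have $k$ different ends in $U$, or these ends would separate the rest of $U$ from $T$. So exactly $k$ other blocks meet $U$, and they are bridges owning the keys of $J_v$.

Suppose that $G|_U$ has a cut vertex $x$. Some component of $G|_U-x$ meets at most $\lfloor k/2\rfloor$ of these bridges. It is therefore separated from $T$ by at most $1+\lfloor k/2\rfloor<k$ vertices, which is impossible. Hence $U=V(Q)$, and the claim follows.

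\paragraph{Step 3: The Hamiltonian path.} Fix a configuration in $\mathcal C$. The $k$ bridges owning $J_v$ determine the block $Q$ of Step 2, so one block $Q_v$ owns all of $W_v$. The blocks $Q_v$ are distinct, and the outer end of a bridge leaving $Q_v$ lies in no $Q_w$. All tokens are now accounted for, so $G$ has no further blocks.

Contracting each $Q_v$ to a vertex gives a tree in which these $m$ vertices have degree $k$. This tree has at least $(k-2)m+2=|L|$ leaves, with equality only if all its other vertices have degree at most $2$. By (ii), equality holds, and the pendant edges are exactly the bridges that own keys in $L$. So the bridges that own ports meet in pairs at their outer ends.

The two ports in such a pair belong to different sets $J_v$. If they were friends, Lemma \ref{own}(2) would exchange them, and the new configuration would contradict Step 2. So they are $v^+$ and $w^-$ for an arc $v\to w$. Among the arcs obtained in this way, exactly one leaves each $v\ne v_m$, and exactly one enters each $v\ne v_1$. As $G$ is connected, these arcs form a Hamiltonian path from $v_1$ to $v_m$.
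\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
The graph $Y_\Gamma$ can be built in polynomial time and lies in the stated class. By Propositions \ref{yes} and \ref{no}, it is $k$-universal if and only if $\Gamma$ has no Hamiltonian path from $v_1$ to $v_m$. This proves coNP-hardness. Taking $\Gamma$ to be a long directed path gives infinitely many graphs in the class that are not $k$-universal.
\end{proof}

\end{document}
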